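\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ddc}{dd^c}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}

\title{\bf A characterization of full mass intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the non-pluripolar product of closed positive $(1,1)$-currents in big classes on a compact K\"ahler manifold has full mass. The answer is a condition of Hall type: for every subfamily of $k$ currents, their common singularities must cause no loss of mass in degree $k$. We bound the loss of mass from both sides with optimal exponents, and we express its vanishing through capacities of common sublevel sets. As an application, the product of the two Green currents of an algebraically stable birational map of $\Pj^2$ has mass $1$ or $0$. Both cases occur, since a Green current can be carried by a pluripolar set.
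\end{abstract}

\noindent\textbf{\textit{Keywords:}} non-pluripolar product, full mass intersection, capacity, Green current.

\noindent\textbf{\textit{Mathematics Subject Classification:}} 32U15, 32U40, 32Q15, 37F80.

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$, equipped with a K\"ahler form $\omega$. We write $\{S\}$ for the cohomology class of a closed current $S$. When $S$ is positive of bi-degree $(p,p)$, its class is called pseudoeffective, and we put $\|S\|=\|\{S\}\|:=\int_X S\wedge\omega^{n-p}$. We normalize $\ddc$ so that $\ddc\log|z|=\delta_0$ on $\mathbb C$.

Consider closed positive $(1,1)$-currents $T_1,\dots,T_m$, with $1\le m\le n$, in big and nef classes $\alpha_1,\dots,\alpha_m$. Their non-pluripolar product \cite{BT,GZ,BEGZ} discards the set where a potential is $-\infty$. As a result, the class
$$\alpha_1\wedge\cdots\wedge\alpha_m-\{\langle T_1\wedge\cdots\wedge T_m\rangle\}$$
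is pseudoeffective \cite{Vu1} and need not vanish. Its mass is the \emph{loss of mass}. If it vanishes, the currents are \emph{of full mass intersection}. Vu \cite{Vu3} points to the characterization of such families as an important problem.

When $m=n$ and the currents are all equal, Darvas, Di Nezza and Lu \cite{DDL1,DDL2} solved this problem in terms of an envelope. For distinct currents, the results we know of are one-sided. It is sufficient that each current have full mass on its own \cite{DDL1,Vu1}. In the other direction, Lelong numbers are an obstruction \cite{Vu2,Su}, and lower bounds for the loss of mass are given in \cite{Vu2,Vu3,Xia1}. There is a wide gap between these conditions. Very singular currents are of full mass intersection if their poles lie in different places. On the other hand, mass can be lost while all Lelong numbers vanish, even at a single point \cite{LX}.

A model for the answer is provided by currents in K\"ahler classes with analytic singularities along sets $Y_j$. They are of full mass intersection exactly when $\bigcap_{j\in I}Y_j$ has codimension greater than $|I|$ for every non-empty $I$. Our first result extends this to arbitrary currents, with a maximum of potentials in the role of the intersection.

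\begin{theorem}\label{th-nef}
Let $T_j=\theta_j+\ddc u_j$, $1\le j\le m$, be closed positive currents in big and nef classes $\alpha_j$. Rescale $\omega$ so that the smooth forms $\theta_j$ satisfy $\theta_j\le\omega$. For every non-empty $I\subset\{1,\dots,m\}$, put
$$W_I:=\omega+\ddc\max_{j\in I}u_j,\qquad \gamma_I:=\Big(\{\omega\}^{|I|}-\big\{\langle W_I^{|I|}\rangle\big\}\Big)\wedge\bigwedge_{j\notin I}\alpha_j .$$
Then $T_1,\dots,T_m$ are of full mass intersection if and only if $\gamma_I=0$ for every $I$. Moreover,
\begin{equation}\label{eq-nef}
C^{-1}\max_I\|\gamma_I\|^{|I|}\le\big\|\alpha_1\wedge\cdots\wedge\alpha_m-\{\langle T_1\wedge\cdots\wedge T_m\rangle\}\big\|\le C\max_I\|\gamma_I\|^{1/|I|},
\end{equation}
where $C$ depends only on $X$, $\omega$ and a number $r>0$ such that all the classes $\alpha_j-r\{\omega\}$ are pseudoeffective.
\end{theorem}

For K\"ahler classes, the condition says that each $W_I$ has full mass in degree $|I|$.

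Both exponents in (\ref{eq-nef}) are optimal, as two examples with $m=n$ show. First take K\"ahler classes, and potentials whose only pole is a common point, with $u_1=\delta\log|z|$ and $u_j=c\log|z|$ for $j\ge2$ near that point. For $\delta\le c$, the loss is $c^{n-1}\delta$, and the only non-zero $\gamma_I$ has mass $\delta^n$. Next, take for all $T_j$ the pull-back, to the blow-up of $\Pj^n$ at a point, of a current with the single pole $\delta\log|z|$ at that point. The loss is now $\delta^n$, and the only non-zero $\gamma_I$ has mass of order $\delta$.

Theorem \ref{th-nef} is a case of a statement which covers all big classes, prescribed singularities, and the relative products of \cite{Vu1}. Fix a closed positive current $R$ of bi-dimension $(m,m)$; the main example is $R=\omega^{n-m}$. Call a closed positive $(1,1)$-current \emph{admissible} if $R$ has no mass on the set where its potentials are $-\infty$. For admissible currents, write
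$$A_1\cdots A_m:=\int_X\langle A_1\wedge\cdots\wedge A_m\,\dot\wedge\,R\rangle ,$$
and extend this product multilinearly to their differences. Call an admissible current \emph{big} if it is less singular than some admissible K\"ahler current in its class. If $R=\omega^{n-m}$, every current is admissible, and currents with minimal singularities in big classes are big. So is every $P$ with $\int_X\langle P^n\rangle>0$, by \cite[Proposition 3.6]{DX}.

Let $P_j=\theta_j+\ddc\varphi_j$ be big, and let $T_j=\theta_j+\ddc u_j$ be admissible with $u_j\le\varphi_j$. For non-empty $I$, put
$$x_I:=\min_{j\in I}(\varphi_j-u_j),\qquad Q_I:=\sum_{j\in I}P_j,\qquad S_I:=Q_I-\ddc x_I .$$
The current $S_I$ is admissible, since it has the potential $\max_{j\in I}(u_j+\sum_{i\in I\setminus\{j\}}\varphi_i)$. Let $Z_I$ be the formal product of the $P_j$ with $j\notin I$, and put
$$D_I:=\sup\big\{\ddc x_I\cdot A^{|I|-1}\cdot Z_I:\ A\in\{\omega\}\text{ admissible}\big\}.$$
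This number acts as a Lelong number for the singularities shared by the $T_j$, $j\in I$, beyond those of the $P_j$. Here is our main result.

\begin{theorem}\label{th-main}
In the above situation,
\begin{equation}\label{eq-main}
C^{-1}\max_I D_I^{|I|}\le P_1\cdots P_m-T_1\cdots T_m\le C\max_I D_I .
\end{equation}
The constant $C$ depends only on $X$, $\omega$, a bound for the masses of $R$ and the $P_j$, and a number $r>0$ such that each $P_j$ is less singular than a cohomologous admissible current $\ge r\omega$. Furthermore, the following are equivalent:

$(i)$ $T_1\cdots T_m=P_1\cdots P_m$;

$(ii)$ $S_I^{|I|}\cdot Z_I=Q_I^{|I|}\cdot Z_I$ for every non-empty $I$;

$(iii)$ for every non-empty $I$, we have
$$\lim_{s\to\infty}\ \sup_v\int_{\bigcap_{j\in I}\{u_j<\varphi_j-s\}}\big\langle(\omega+\ddc v)^{|I|}\wedge Z_I\,\dot\wedge\,R\big\rangle=0,$$
where $v$ runs over the $\omega$-psh functions with $-s\le v\le0$.
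\end{theorem}

Condition $(ii)$ reduces the mixed problem to self-intersections. In condition $(iii)$, the currents $T_j$ enter only through sublevel sets of their potentials. Bigness cannot be dropped: on $\Pj^1\times\Pj^1$, take for $T_1=T_2$ a fiber and for $P_1=P_2$ a smooth semi-positive form in its class. The toric case of the theorem is a statement about mixed volumes, see Corollary \ref{cor-convex}.

We apply these estimates to dynamics. Let $f$ be a birational map of $\Pj^2$ of degree $d\ge2$ which is algebraically stable, that is, $\deg f^N=d^N$ for all $N$. Let $I^\pm$ be the indeterminacy sets of $f^{\pm1}$, and let $T^\pm=\omega+\ddc g^\pm$ be their Green currents \cite{Sib}, with $\omega$ the Fubini--Study form. For $p\in I^\pm$, let $\lambda_p(r)$ be the mean of $g^\mp$ on the sphere of radius $r$ in an affine chart centered at $p$.

\begin{theorem}\label{th-dyn}
$(i)$ Each of $T^+,T^-$ either has no mass on pluripolar sets or is carried by a pluripolar set. The invariant measure $\langle T^+\wedge T^-\rangle$ has mass $1$ if both currents are of the first kind, and is zero otherwise.

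$(ii)$ The mass is $1$ if
\begin{equation}\label{eq-dini}
\int_0^{1/2}\frac{|\lambda_p(r)|}{r\log^2r}\,dr<\infty\quad\text{for every }p\in I^+\cup I^-.
\end{equation}

$(iii)$ There are algebraically stable quadratic birational maps for which $T^+$ is carried by a pluripolar set.
\end{theorem}

Bedford and Diller \cite{BD} constructed the measure $T^+\wedge T^-$ under a hypothesis which amounts to the boundedness of the functions $\lambda_p$; see \cite{DDG} for related energy conditions. Condition (\ref{eq-dini}) allows growth of order $|\log r|^{1-\epsilon}$. We do not prove that it is necessary, and we do not study the mixing or the entropy of the measure. The maps in $(iii)$ act by a rotation on an invariant line, like the examples of Favre \cite{Fav} and Buff (see \cite{Bed}). We do not know of an earlier example with a pluripolar Green current of this kind.

Our proofs treat differences of quasi-psh functions as a vector lattice on which the intersection product is monotone and local. The upper bound in (\ref{eq-main}) comes from a numerical form of an identity of B\l ocki \cite{Blo}. The lower bound comes from Proposition \ref{pr-key}, which replaces the reversed Alexandrov--Fenchel inequality of \cite{Vu3}. It is mixed, and its exponent is $1/k$ instead of being exponentially small in $k$. Its proof takes maxima with convex combinations of potentials, a device also used in \cite{DDL3,Vu2}.

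Section \ref{sec-prod} sets up this calculus, and Section \ref{sec-bounds} contains the two bounds. Theorems \ref{th-nef} and \ref{th-main} are proved in Section \ref{sec-proof}, and Theorem \ref{th-dyn} in Section \ref{sec-dyn}.

\section{Products of dsh functions}\label{sec-prod}

Let $\mathcal Q$ be the cone of quasi-psh functions $u$ such that $R$ has no mass on $\{u=-\infty\}$. It is stable under maxima. We call the sets $\{u=-\infty\}$, $u\in\mathcal Q$, \emph{negligible}. Let $\cD$ be the space of differences of elements of $\mathcal Q$. Identities and inequalities in $\cD$ are understood outside a negligible set. The formula
$$\max(u-v,u'-v')=\max(u+v',u'+v)-(v+v')$$
shows that $\cD$ is stable under maxima and minima. Let $\cV$ be the space of differences of admissible currents. It contains the smooth closed real $(1,1)$-forms and $\ddc\cD$.

We use the following results of \cite[Theorems 1.1 and 2.9, Proposition 3.5]{Vu1}; for $R=\omega^{n-m}$, see also \cite{BEGZ,WN,DDL2}. For admissible $A_j$, the finite positive measure $\langle A_1\wedge\cdots\wedge A_m\,\dot\wedge\,R\rangle$ is symmetric, additive and positively homogeneous in each $A_j$, and has no mass on negligible sets. On a finite intersection of sets $\{u<v\}$ with $u,v$ quasi-psh, it depends only on the values of the potentials there. Its mass does not decrease when a factor is replaced by a less singular current in the same class.

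From now on we omit $R$ from the notation. By multilinearity, we get signed measures $\langle V_1\wedge\cdots\wedge V_m\rangle$ for $V_j\in\cV$, of total mass $V_1\cdots V_m$. The last two properties become the following.

\smallskip
\noindent\textbf{Locality.} If $x,y\in\cD$ and $x=0$ on $\{y>0\}$, then the restriction of $\langle\ddc x\wedge V_2\wedge\cdots\wedge V_m\rangle$ to $\{y>0\}$ is zero.

\smallskip
\noindent\textbf{Monotonicity.} If $x\in\cD$ is bounded from below and $A_2,\dots,A_m$ are admissible, then $\ddc x\cdot A_2\cdots A_m\ge0$. In particular, if $x$ is bounded, then $\ddc x\cdot V_2\cdots V_m=0$ for all $V_j\in\cV$.
\smallskip

In this section and the next, $C$ denotes a constant depending only on $X$, $\omega$, a bound for the masses of the currents involved and, for big currents, the number $r$ of Theorem \ref{th-main}. An admissible current can be moved into the class $K\{\omega\}$ by adding a smooth closed positive form, where $K$ depends only on a bound for its mass. Monotonicity thus gives $A_1\cdots A_m\le C$.

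\begin{lemma}\label{le-min}
If $x_1,\dots,x_k\in\cD$ satisfy $\min_jx_j=0$, then
$$\ddc x_1\cdots\ddc x_k\cdot V_{k+1}\cdots V_m=0\quad\text{for all }V_j\in\cV.$$
\end{lemma}

\begin{proof}
Put $x_j':=\max(x_j-1,0)$. Since $x_j-x_j'$ is bounded, we may replace each $x_j$ by $x_j'$ in the product. By locality, the resulting signed measure vanishes on each set $\{x_j<1\}$. These sets cover $X$ up to a negligible set.
\end{proof}

Let $1\le k\le m$, and let $Z$ be a formal product of $m-k$ admissible currents. For $x\in\cD$ with $x\ge0$, put
$$D(x,Z):=\sup\big\{\ddc x\cdot A^{k-1}\cdot Z:\ A\in\{\omega\}\text{ admissible}\big\}.$$

\begin{lemma}\label{le-D}
If each of $V_2,\dots,V_k$ is a difference of two admissible currents of bounded mass, then $|\ddc x\cdot V_2\cdots V_k\cdot Z|\le C\,D(x,Z)$.
\end{lemma}

\begin{proof}
We may assume that $k\ge2$ and that each $V_j$ is admissible. Choose smooth closed positive forms $\eta_j$ with $V_j+\eta_j\in K\{\omega\}$, and write $\sum_j(V_j+\eta_j)=(k-1)KA$. Then $A\in\{\omega\}$, and each $(k-1)KA-V_j$ is admissible. Monotonicity gives
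$$0\le\ddc x\cdot V_2\cdots V_k\cdot Z\le\big((k-1)K\big)^{k-1}\,\ddc x\cdot A^{k-1}\cdot Z.\qedhere$$
\end{proof}

\section{Two bounds for the loss of mass}\label{sec-bounds}

Let $Z$ be as above. For $1\le j\le k$, let $P_j=\theta_j+\ddc\varphi_j$ and $T_j=\theta_j+\ddc u_j$ be admissible, with $u_j\le\varphi_j$. Put
$$x_j:=\varphi_j-u_j,\qquad x:=\min_{1\le j\le k}x_j,\qquad \ell:=(P_1\cdots P_k-T_1\cdots T_k)\cdot Z\ge0 .$$
The next inequality needs no bigness.

\begin{proposition}\label{pr-key}
For $2\le j\le k$, let $A_j=\theta_j+\ddc a_j$ be admissible with $a_j\le\varphi_j$. Then
$$\ddc x\cdot A_2\cdots A_k\cdot Z\le C\,\ell^{1/k}.$$
\end{proposition}

\begin{proof}
Fix $0<\epsilon\le1$. Put
$$\sigma:=\sum_{j=2}^k(\varphi_j-a_j),\qquad y:=\max(x-\epsilon\sigma,0),$$
so that $0\le y\le x_1$. For $j\ge2$, put
$$b_j:=(1-\epsilon)\varphi_j+\epsilon a_j,\qquad B_j:=\theta_j+\ddc b_j,\qquad U_j:=\theta_j+\ddc\max(u_j,b_j).$$
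The current $U_j$ is less singular than $T_j$ and more singular than $P_j$. Hence, by monotonicity,
\begin{equation}\label{eq-step1}
\ell\ge(P_1-T_1)\cdot U_2\cdots U_k\cdot Z\ge\ddc y\cdot U_2\cdots U_k\cdot Z .
\end{equation}

We have $U_j-B_j=\ddc z_j$ with $z_j:=\max(u_j-b_j,0)$. Since
$$u_j-b_j=\epsilon(\varphi_j-a_j)-x_j\le\epsilon\sigma-x,$$
we get $\min(y,z_j)=0$. By Lemma \ref{le-min}, we may replace the $U_j$ by the $B_j$, one after another, in the last term of (\ref{eq-step1}). As $B_j=(1-\epsilon)P_j+\epsilon A_j$ and $y\ge0$, it follows that
$$\ell\ge\epsilon^{k-1}\,\ddc y\cdot A_2\cdots A_k\cdot Z .$$

Finally, $x\le y+\epsilon\sigma$ and $\ddc\sigma=\sum_{j\ge2}(P_j-A_j)$. Therefore
$$\ddc x\cdot A_2\cdots A_k\cdot Z\le\epsilon^{1-k}\ell+C\epsilon .$$
If $\ell=0$, let $\epsilon\to0$. Otherwise take $\epsilon=\min(1,\ell^{1/k})$ and recall that $\ell\le C$.
\end{proof}

\begin{corollary}\label{cor-lower}
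If the $P_j$ are big, then $D(x,Z)^k\le C\ell$.
\end{corollary}

\begin{proof}
Choose $\rho_j\in\mathcal Q$ with $\rho_j\le\varphi_j$ and $\theta_j+\ddc\rho_j\ge r\omega$. Let $A=\omega+\ddc a$ be admissible, with $a\le0$. Apply Proposition \ref{pr-key} with $a_j:=\rho_j+ra$. Then $A_j-rA$ is admissible, so
$$r^{k-1}\,\ddc x\cdot A^{k-1}\cdot Z\le\ddc x\cdot A_2\cdots A_k\cdot Z\le C\ell^{1/k}.\qedhere$$
\end{proof}

\begin{corollary}\label{cor-self}
Let $Q$ be big, and let $S=Q-\ddc x$ be admissible, where $x\in\cD$ and $x\ge0$. Then
$$C^{-1}D(x,Z)^k\le(Q^k-S^k)\cdot Z\le C\,D(x,Z).$$
\end{corollary}

\begin{proof}
The first inequality is Corollary \ref{cor-lower} with equal factors. The second follows from Lemma \ref{le-D} and the identity $Q^k-S^k=\ddc x\cdot\sum_{i=0}^{k-1}Q^iS^{k-1-i}$.
\end{proof}

We turn to the upper bound for mixed products.

\begin{proposition}\label{pr-upper}
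With the notation of Theorem \ref{th-main}, we have
$$P_1\cdots P_m-T_1\cdots T_m\le C\max_ID_I.$$
\end{proposition}

\begin{proof}
Put $x_j:=\varphi_j-u_j$, so that $T_j=P_j-\ddc x_j$. Expanding the product gives
$$P_1\cdots P_m-T_1\cdots T_m=\sum_{I\ne\varnothing}(-1)^{|I|+1}\prod_{j\in I}\ddc x_j\cdot Z_I .$$
Fix $I$. Since $\min_{j\in I}(x_j-x_I)=0$, Lemma \ref{le-min} yields
$$\prod_{j\in I}(\ddc x_j-\ddc x_I)\cdot Z_I=0 .$$
Thus $\prod_{j\in I}\ddc x_j\cdot Z_I$ is a sum of $2^{|I|}-1$ terms $\pm\,\ddc x_I\cdot V_2\cdots V_{|I|}\cdot Z_I$. Each factor $V_i$ is either some $\ddc x_j=P_j-T_j$ or $\ddc x_I=Q_I-S_I$. By Lemma \ref{le-D}, each term is at most $CD_I$ in absolute value.
\end{proof}

\section{Proofs of Theorems \ref{th-nef} and \ref{th-main}}\label{sec-proof}

We first translate the vanishing of $D(x,Z)$ into a capacity condition. Write $\theta_u:=\theta+\ddc u$. For a Borel set $G$ and $s>0$, put
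$$\kappa_s(G):=\sup\Big\{\int_G\langle\omega_v^k\wedge Z\rangle:\ v\text{ is $\omega$-psh},\ -s\le v\le0\Big\}.$$
If $\theta_p,\theta_q$ are admissible and more singular than $\theta_\varphi$, then locality and monotonicity applied to $\max(p,q)$ give
\begin{equation}\label{eq-comp}
\int_{\{p>q\}}\langle\theta_p^k\wedge Z\rangle+\int_{\{p<q\}}\langle\theta_q^k\wedge Z\rangle\le\theta_\varphi^k\cdot Z .
\end{equation}

\begin{proposition}\label{pr-cap}
Let $\theta_\varphi$ be big, let $\theta_u$ be admissible with $u\le\varphi$, and put $x:=\varphi-u$. Then $D(x,Z)=0$ if and only if $\kappa_s(\{x>s\})\to0$ as $s\to\infty$.
\end{proposition}

\begin{proof}
We may assume that $\varphi\le0$. Suppose first that $D(x,Z)=0$. Then $\theta_u^k\cdot Z=\theta_\varphi^k\cdot Z$ by Corollary \ref{cor-self}. Choose $\rho\in\mathcal Q$ with $\rho\le\varphi$ and $\theta_\rho\ge r\omega$, where $0<r\le1$. Choose $M\ge1$ with $\theta\le M\omega$, and fix $0<\epsilon<1/(12M)$. Given an $\omega$-psh function $v$ with $-s\le v\le0$, put
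$$b:=(1-\epsilon)\varphi+\epsilon(\rho+rv)-s/2 .$$
Then $\theta_b\ge\epsilon r\,\omega_v$, and $u>b$ on $\{x<s/2\}$. On the set $G_s:=\{\rho>-s/(4\epsilon)\}$ we have $b>\varphi-s$, so $u<b$ on $\{x>s\}\cap G_s$. By (\ref{eq-comp}),
$$(\epsilon r)^k\,\kappa_s(\{x>s\}\cap G_s)\le\theta_\varphi^k\cdot Z-\int_{\{x<s/2\}}\langle\theta_u^k\wedge Z\rangle ,$$
and the right-hand side tends to $0$.

To treat the complement of $G_s$, put $p:=12\epsilon\rho$, so that $\omega_p\ge(1-12\epsilon M)\omega$. We have $p<v-s$ outside $G_s$, and $p>v-s$ on $\{p>-s\}$. Apply (\ref{eq-comp}) to $p$ and $v-s$ in the class $\{\omega\}$, and let $s\to\infty$. We get
$$\limsup_{s\to\infty}\kappa_s(X\setminus G_s)\le(\omega^k-\omega_p^k)\cdot Z\le\big(1-(1-12\epsilon M)^k\big)\,\omega^k\cdot Z .$$
As $\epsilon$ is arbitrary, $\kappa_s(\{x>s\})\to0$.

Conversely, assume this convergence. Let $A=\omega_a$ be admissible with $a\le0$, and fix $0<\delta<1$. Put
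$$\sigma:=-u-a,\qquad y:=\max(x-\delta\sigma,0),\qquad y_s:=\min\big(y,\max(2s-\sigma,0)\big).$$
Note that $0\le y\le x\le\sigma$. Since $y_s$ is bounded, the signed measure $\mu_s:=\langle\ddc y_s\wedge A^{k-1}\wedge Z\rangle$ has total mass $0$. On $\{\sigma<s\}$ we have $y_s=y$, so
$$\mu_s(\{\sigma<s\})\longrightarrow\ddc y\cdot A^{k-1}\cdot Z .$$
The function $y_s$ vanishes on $\{\sigma>2s\}$ and on $\{x<\delta\sigma\}$. By locality, the rest of $\mu_s$ is carried by
$$E_s:=\{\sigma<3s\}\cap\{x>\delta s/2\}.$$

On $\{\sigma<3s\}$, the functions $\varphi,u,a$ coincide with their maxima $\varphi',u',a'$ with $-3s$. Insert $\varphi',u',a'$ in the formula defining $y_s$. The result is a difference $p-q$ of $K\omega$-psh functions with $|p|,|q|\le Ks$, where $K$ does not depend on $s$. Put
$$v:=c\,(p+q+a'-2Ks),\qquad c:=\frac{\delta}{8K+6}.$$
Then $-\delta s/2\le v\le0$ and $\omega_v\ge c\,\big(2K\omega+\ddc(p+q)+\omega_{a'}\big)$. By locality,
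$$|\mu_s|(E_s)\le c^{-k}\int_{E_s}\langle\omega_v^k\wedge Z\rangle\le c^{-k}\,\kappa_{\delta s/2}(\{x>\delta s/2\})\longrightarrow0 .$$
Hence $\ddc y\cdot A^{k-1}\cdot Z=0$. Since $x\le y+\delta\sigma$ and $\delta$ is arbitrary, $\ddc x\cdot A^{k-1}\cdot Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
The upper bound is Proposition \ref{pr-upper}. For each $I$, monotonicity gives
$$P_1\cdots P_m-T_1\cdots T_m\ge\Big(\prod_{j\in I}P_j-\prod_{j\in I}T_j\Big)\cdot Z_I,$$
so the lower bound follows from Corollary \ref{cor-lower}. Thus $(i)$ holds if and only if $D_I=D(x_I,Z_I)$ vanishes for every $I$. The current $Q_I$ is big. Applying Corollary \ref{cor-self} and Proposition \ref{pr-cap} to $Q_I$ and $S_I$, we see that this vanishing is equivalent to $(ii)$ and to $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-nef}]
Take $R=\omega^{n-m}$, and let $P_j=\theta_j+\ddc\varphi_j$ have minimal singularities. Adding constants, which does not change $\gamma_I$, we may assume $u_j\le\varphi_j\le0$. We claim that
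\begin{equation}\label{eq-trivial}
\ddc\varphi_j\cdot V_2\cdots V_m=0\quad\text{for all }V_i\in\cV .
\end{equation}
Choose $\rho_j$ with $\theta_j+\ddc\rho_j\ge r\omega$. Let $0<\delta<1$. As $\alpha_j$ is nef, there is a smooth $\psi$ with $\theta_j+\ddc\psi\ge-\delta r\omega$. Then $(1-\delta)\psi+\delta\rho_j$ is $\theta_j$-psh, so $0\le-\varphi_j\le-\delta\rho_j+O(1)$. For admissible $V_i$, the claim follows from monotonicity by letting $\delta\to0$. The general case follows by multilinearity.

By (\ref{eq-trivial}), we may replace $P_j$ by $\theta_j$ in any product. Hence the middle terms of (\ref{eq-nef}) and (\ref{eq-main}) agree, and
$$\|\gamma_I\|=\big(\omega^{|I|}-W_I^{|I|}\big)\cdot Z_I.$$
Put $w_I:=\max_{j\in I}u_j$. We have $-w_I+\sum_j\varphi_j\le x_I\le-w_I$. So (\ref{eq-trivial}) and monotonicity give $D_I=D(-w_I,Z_I)$. By Corollary \ref{cor-self} with $Q=\omega$ and $S=W_I$,
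$$C^{-1}D_I^{|I|}\le\|\gamma_I\|\le CD_I .$$
Together with (\ref{eq-main}), this proves (\ref{eq-nef}). Finally, $\gamma_I$ is the product of a pseudoeffective class with nef classes. It is therefore pseudoeffective, and it vanishes if and only if its mass does.
\end{proof}

We record the toric case. Let $V$ denote the mixed volume, $\mathsf S$ the mixed area measure, $h_K$ the support function of $K$, and $B$ the unit ball; see \cite{Sch}.

\begin{corollary}\label{cor-convex}
Let $K_j\subset L_j$, $1\le j\le n$, be convex bodies in $\mathbb R^n$, where the $L_j$ have interior points. Then $V(K_1,\dots,K_n)=V(L_1,\dots,L_n)$ if and only if, for every non-empty $I$, the function $\min_{j\in I}(h_{L_j}-h_{K_j})$ vanishes on the support of $\mathsf S\big(B[|I|-1],(L_j)_{j\notin I}\big)$.
\end{corollary}

\begin{proof}
After a homothety, all bodies lie in the standard simplex. To such a body $K$ corresponds the current in the Fubini--Study class of $\Pj^n$ which equals $\ddc h_K(\log|z_1|,\dots,\log|z_n|)$ on the torus. The non-pluripolar masses of these currents are $n!$ times the mixed volumes (see \cite{Xia2}). Apply Theorem \ref{th-main} to the currents of $L_j$ and $K_j$.

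If the mixed volumes agree, then $D_I=0$. Taking for $A$ the current of a small ball gives the stated vanishing. Conversely, the support of a mixed area measure can only shrink when $B$ is replaced by another body \cite[Lemma 7.6.15]{Sch}. So the stated vanishing gives $\ddc x_I\cdot Q_I^iS_I^{|I|-1-i}\cdot Z_I=0$ for all $i$, which implies condition $(ii)$.
\end{proof}

For polytopes, a criterion was found by Bihan and Soprunov \cite{BS}. The geometric description of the supports appearing above is a separate problem, see \cite{HW}.

\section{Proof of Theorem \ref{th-dyn}}\label{sec-dyn}

In this section $X=\Pj^2$, $m=2$ and $R=1$. Let $F$ be a homogeneous lift of $f$ with $\|F(z)\|\le\|z\|^d$. Put
$$\gamma:=\log\frac{\|F(z)\|}{\|z\|^d}\le0,\qquad \cL u:=\frac{\gamma+u\circ f}{d},$$
so that $\omega_{\cL u}=d^{-1}f^*\omega_u$. The functions
$$g_N:=\cL^N0=\sum_{j<N}d^{-j-1}\gamma\circ f^j$$
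decrease to the $\omega$-psh function $g^+$, and $\cL g^+=g^+$ \cite{Sib}. The current $T_N^+:=\omega_{g_N}=d^{-N}(f^N)^*\omega$ is smooth outside a finite set. We define $T_N^-$ from $f^{-1}$ in the same way. Its potential lies between $g^-$ and $0$.

Outside finitely many curves, $f^N$ is an isomorphism. Since non-pluripolar products do not charge curves, we can change variables in them. In particular, $\langle T^+\wedge T^-\rangle$ is invariant, and
\begin{equation}\label{eq-finite}
T_N^\pm\cdot\omega=1,\qquad T_N^\pm\cdot T_N^\pm=d^{-2N},\qquad T_N^+\cdot T_N^-=T_{2N}^+\cdot\omega=1 .
\end{equation}

\begin{proof}[Proof of $(i)$]
Write $T^+=S+S'$, where $S:=\langle T^+\rangle$ and $S'$ is the part carried by $\{g^+=-\infty\}$. Both currents are closed and positive. As $f^*S'$ is carried by a pluripolar set, $\langle f^*S\rangle=\langle f^*T^+\rangle=d\,S$. The mass of $f^*S$ is $d\|S\|$, so $f^*S=d\,S$, and hence $f^*S'=d\,S'$.

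We now use Sibony's extremality argument. Suppose that $\tau:=\|S\|$ lies in $(0,1)$. Write $S=\tau\,\omega_v$ and $S'=(1-\tau)\,\omega_w$, normalized by $\cL v=v$ and $\cL w=w$. Then $v=\cL^Nv\le g_N+d^{-N}\sup v$, so $v\le g^+$. Likewise $w\le g^+$. The function $\tau v+(1-\tau)w$ is fixed by $\cL$ and differs from $g^+$ by a constant, so it equals $g^+$. Hence $v=w=g^+$, which contradicts the mutual singularity of $S$ and $S'$. Thus $\tau\in\{0,1\}$, and the same holds for $T^-$.

If one of the two currents is carried by a pluripolar set, the product is zero. Otherwise $T^\pm\cdot\omega=1$, and (\ref{eq-finite}) gives
$$(\omega+T_N^\pm)^2-(\omega+T^\pm)^2\le d^{-2N}.$$
The currents $\omega+T_N^\pm$ have mass $2$ and are big with $r=1$. By Corollary \ref{cor-self} and Lemma \ref{le-D},
$$|(T_N^\pm-T^\pm)\cdot A|\le Cd^{-N}$$
for every closed positive current $A$ of mass $1$, with $C$ independent of $N$ and $A$. Therefore $T^+\cdot T^-=\lim_NT_N^+\cdot T_N^-=1$.
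\end{proof}

For the other two parts, we measure the pluripolar mass at a finite level. For an $\omega$-psh function $u\le0$ and $s>0$, put $u_s:=\max(u,-s)$ and
$$e_s(u):=\frac1s\int(-u_s)\,(\omega+\omega_{u_s})\wedge\omega=\frac1s\Big(2\int(-u_s)\,\omega^2+\int du_s\wedge d^cu_s\wedge\omega\Big).$$
Up to a negative factor this is the Monge--Amp\`ere energy of $u_s$ with respect to $\omega$, so $e_s(u)\ge e_s(v)$ when $u\le v$. The second expression shows that $e_s$ is lower semi-continuous for the $L^1$ topology. By locality,
\begin{equation}\label{eq-es}
e_s(u)=\frac1s\int(-u_s)\,\omega^2+\frac1s\int_{\{u>-s\}}(-u)\,\omega_u\wedge\omega+1-\int_{\{u>-s\}}\omega_u\wedge\omega .
\end{equation}
Hence $e_s(u)\to1-\|\langle\omega_u\rangle\|$ as $s\to\infty$.

\begin{lemma}\label{le-flux}
There are constants $c,C>0$ and an increasing function $\Lambda\ge0$, with $\Lambda(s)=\sum_{p\in I^+}|\lambda_p(e^{-s})|+O(1)$, such that the following holds for large $M$. For every $j\ge0$ and every $\omega$-psh function $u$ with $\gamma/d-2M\le u\le0$,
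$$\int_{\{\gamma<-M\}}\langle\omega_u\wedge T_j^-\rangle\le C\,\frac{\Lambda(cM)}{M}.$$
\end{lemma}

\begin{proof}
Let $z$ be affine coordinates centered at $p\in I^+$. Let $h$ be a smooth potential of $\omega$ with $-1\le h\le0$ on the unit ball. Let $\Lambda_p(s)$ be minus the mean of $g^-+h$ on $\{|z|=e^{-s}\}$. It is non-negative and increasing. Put $\Lambda:=\sum_p\Lambda_p$.

By the \L ojasiewicz inequality, $\gamma\ge C_0\log|z|$ near each $p$, for some $C_0\ge1$. Put $c:=1/(2C_0)$ and $\varrho:=e^{-cM}$. For large $M$, the set $\{\gamma<-M\}$ lies in the union of the balls $\{|z|<\varrho^2\}$, and $u\ge3C_0\log|z|$ on these balls. Consider
$$U:=\max\big(u+h,\ 8C_0\log(|z|/\varrho)\big).$$
It equals $u+h$ on $\{|z|<\varrho^2\}$ and $8C_0\log(|z|/\varrho)$ on $\{\varrho\le|z|<1\}$. It is locally bounded outside the origin, so $\ddc U\wedge T_j^-$ is classically defined \cite[Chapter III]{Dem}. By Stokes' formula,
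$$\int_{\{|z|<\varrho^2\}}\langle\omega_u\wedge T_j^-\rangle\le\int_{\{|z|<2\varrho\}}\ddc U\wedge T_j^-=8C_0\int_{\{|z|<2\varrho\}}\ddc\log|z|\wedge T_j^- .$$
By the Lelong--Jensen formula, the last integral is the left derivative at $t=\log2\varrho$ of the mean on $\{|z|=e^t\}$ of a potential of $T_j^-$. We choose this potential between $g^-+h$ and $0$. The mean is convex in $t$, so the derivative is at most $\Lambda_p(cM)/|\log2\varrho|$. Summing over $p$ proves the lemma.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Fix a large $t$ and put $M_j:=(3/2)^jt$. Fix $N$. For $0\le j<N$, let $E_j$ be the set of points for which $j$ is the last index $i<N$ with $\gamma\circ f^i<-M_i$. We ignore finitely many curves. Outside the union of the $E_j$,
$$g_N\ge-\sum_{j\ge0}d^{-j-1}M_j\ge-2t.$$

Put $l:=N-j-1$. On $f^j(E_j)$, we have $\gamma<-M_j$ and
$$g_l\circ f\ge-M_j\sum_{i\ge1}\Big(\frac{3}{2d}\Big)^i\ge-3M_j .$$
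The function $u:=\cL\max(g_l,-4M_j)$ satisfies $\gamma/d-2M_j\le u\le0$. It equals $g_{N-j}$ on $\{g_l\circ f>-4M_j\}$. By the change of variables $f^j$, locality and Lemma \ref{le-flux},
$$\int_{E_j}T_N^+\wedge\omega=\int_{f^j(E_j)}\langle T_{N-j}^+\wedge T_j^-\rangle\le\int_{\{\gamma<-M_j\}}\langle\omega_u\wedge T_j^-\rangle\le C\,\frac{\Lambda(cM_j)}{M_j}.$$
Since $\Lambda$ is increasing, summing over $j$ gives
$$\int_{\{g_N<-2t\}}T_N^+\wedge\omega\le\eta(t):=C'\int_{ct}^\infty\frac{\Lambda(s)}{s^2}\,ds ,$$
uniformly in $N$. By (\ref{eq-dini}), $\eta(t)\to0$ as $t\to\infty$.

For $s>2t$, formula (\ref{eq-es}) now yields
$$e_s(g_N)\le\frac{\|g^+\|_{L^1}+2t}{s}+2\eta(t).$$
By lower semi-continuity, $e_s(g^+)$ obeys the same bound. Letting $s\to\infty$ and then $t\to\infty$, we obtain $\|\langle T^+\rangle\|=1$. The same argument applies to $f^{-1}$, and we conclude by $(i)$.
\end{proof}

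\begin{proof}[Proof of $(iii)$]
For $0<\vartheta<\pi/2$, put $a:=\cos\vartheta$, $b:=\sin\vartheta$ and
$$f_\vartheta[x:y:z]:=\big[x(ay-bz):\ y(ax-bz):\ bxy+\tfrac a2z(x+y)\big].$$
This is the involution $[yz:xz:xy]$ followed by a linear map of determinant $-b$. So $f_\vartheta$ is a quadratic birational map whose indeterminacy points are the three coordinate points. It contracts the lines $\{x=0\}$ and $\{y=0\}$ to the fixed points $[0:-2b:a]$ and $[-2b:0:a]$. It contracts $\{z=0\}$ to $[1:1:\tan\vartheta]$, and it acts on the line $\{x=y\}$ by
$$[1:1:\tan\phi]\longmapsto[1:1:\tan(\phi+\vartheta)].$$
A map is algebraically stable if and only if no iterate contracts a curve to an indeterminacy point \cite{Sib}. Hence $f_\vartheta$ is stable unless $k\vartheta\in\pi/2+\pi\mathbb Z$ for some $k\ge1$. The exceptional parameters form a countable dense set $\Theta$.

Multiply the above lift by a small constant, independent of $\vartheta$, to get $F_\vartheta$ with $\|F_\vartheta(z)\|\le\|z\|^2$. For every $\vartheta$, put
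$$g_{N,\vartheta}:=2^{-N}\log\big(\|F_\vartheta^N(z)\|/\|z\|^{2^N}\big).$$
These functions are $\omega$-psh, non-positive and decreasing in $N$, and they depend continuously on $\vartheta$ in $L^1$. The current $\omega+\ddc g_{N,\vartheta}$ is the sum of $2^{-N}(f_\vartheta^N)^*\omega$ and an effective divisor. So its non-pluripolar part has mass $2^{-N}\deg f_\vartheta^N$. For $\vartheta\in\Theta$ this mass tends to $0$, because degrees are submultiplicative and $\deg f_\vartheta^N<2^N$ for some $N$. It follows that the set
$$\Omega_j:=\big\{\vartheta:\ e_s(g_{N,\vartheta})>1-1/j\ \text{ for some }N\text{ and some }s\ge j\big\}$$
contains $\Theta$. It is open, by the lower semi-continuity of $e_s$.

By Baire's theorem, $\bigcap_j\Omega_j\setminus\Theta$ is dense. For $\vartheta$ in this set, $f_\vartheta$ is algebraically stable and $g^+\le g_{N,\vartheta}$ for all $N$. Hence $\limsup_{s\to\infty}e_s(g^+)\ge1$. This means that $\langle T^+\rangle=0$, that is, $T^+$ is carried by $\{g^+=-\infty\}$.
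\end{proof}

\end{document}
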